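# Crossing Ratios of Beyond Planar Graphs: A Greedy Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The crossing ratio of a beyond planarity concept is the worst-case factor by which its rules increase the number of crossings. Chimani, Donzelmann, Kloster, Koch, Völlering, and Wagner determined its order for fifteen concepts. They estimate, concept by concept, which fraction of a large family of Kuratowski subdivisions each type of crossing can cover. We reprove their bounds without these estimates, by choosing a subdivision greedily. One graph family and one short lemma handle twelve of the concepts, and two brief arguments handle the other three. The proof also gives the rectilinear crossing ratios of the four fan-planar variants, which the earlier construction does not reach.

## 1 Introduction

All graphs are simple, with $n$ vertices and $m$ edges. In a *drawing*, edges are simple arcs with no vertex in their interior. Two edges have finitely many common interior points, all of them proper *crossings*, and no three edges cross in one point. A drawing is *simple* if any two edges have at most one point in common. The *crossing number* $\mathrm{cr}(G)$ is the least number of crossings in a drawing of $G$.

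A *beyond planarity concept* $\mathfrak B$, possibly with a parameter $k$, admits only some drawings. If $G$ has such a $\mathfrak B$-drawing, we call it a $\mathfrak B$-graph and write $\mathrm{cr}_{\mathfrak B}(G)$ for the least number of crossings in one. The *crossing ratio* is
$$\varrho_{\mathfrak B}(n)=\sup \frac{\mathrm{cr}_{\mathfrak B}(G)}{\mathrm{cr}(G)},$$
taken over all non-planar $\mathfrak B$-graphs on $n$ vertices. These definitions can be read in three *models*: over all drawings, over simple drawings, or over straight-line drawings.

The study of these ratios began with Chimani, Kindermann, Montecchiani, and Valtr [5]. Van Beusekom, Parada, and Speckmann [2] extended it to further concepts. The tight bounds in Table 1 are the main result of Chimani et al. [4], except that the RAC bound already appears in [2].

| Concept | Crossing ratio | Lower bound via | Section |
|---|---|---|---|
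| $k$-planar†, $k$-vertex-planar†, IC-planar, NIC-planar | $\Theta(n)$ | Lemma 4 | 4.1 |
| $k$-fan-crossing-free† ($k\ge2$) | $\Theta(n^2/k)$ | Lemma 4 | 4.2 |
| NNIC-planar, straight-line RAC | $\Theta(n^2)$ | Lemma 4 | 4.2 |
| adjacency-crossing, fan-crossing, weakly and strongly fan-planar | $\Theta(n^2)$ | Lemma 4 | 4.3 |
| $k$-edge-crossing† ($k\ge2$) | $\Theta(k)$ | Lemma 4 | 4.4 |
| $k$-gap-planar | $\Theta(n/k)$ | greedy choice | 4.5 |
| $k$-apex-planar† | $\Theta(n^2/k)$ | Lemma 5 | 4.6 |
| skewness-$k$† | $\Theta(n)$ | Lemma 5 | 4.6 |

*Table 1. The crossing ratios. Those marked † are 1-jumping (see Section 2).*

**Theorem 1.** *The bounds of Table 1 hold in all three models, except that the upper bounds for adjacency-crossing and fan-crossing drawings are asserted only in the simple and straight-line models.*

The same exception is made in [4]. All implied constants are absolute, and $n\ge Ck$ for a large absolute constant $C$ (with $k=1$ if there is no parameter). For $k$-gap-planarity, both our proof and that of [4] give the upper bound $O(n/k+k)$, so this row is to be read for $n\ge k^2$.

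**Our contribution.** The lower bounds in [4] take ten separate proofs. Each thickens the edges of a $K_{3,3}$ and weighs crossings by the share of subdivisions they cover. Most of the work goes into showing that unwanted crossings leave a constant share uncovered.

We keep the thickened $K_{3,3}$ and its two drawings from [4], but prove a stronger statement that is easier to see: *every* path of one bundle crosses *every* path of another. To show this, we fix the two paths first and then choose the remaining seven so that they avoid unwanted crossings. For twelve concepts, the lower bound then rests on a single number, namely how many paths of a bundle one edge can cross. For the fan-planar variants, two extra vertices per bundle replace the $K_7$ gadgets, and the lemma on $K_7$ from [3] is no longer needed.

The upper bounds and Section 4.6 stay close to [4]. We prove them in full and use no statement of [4].

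## 2 Preliminaries

**Kuratowski subdivisions.** Two edges are *independent* if they have no common end. The only topological input to our lower bounds is the following classical fact.

**Fact 2** ([6, 10]). *In every drawing of a subdivision of $K_{3,3}$, simple or not, two paths that represent independent edges of $K_{3,3}$ cross.*

**Upper bounds.** If two edges share two points, we can *uncross* them by exchanging their arcs between these points and cutting out loops. This lowers the number of crossings, and uncrossed edges stay uncrossed. So in each model, $\mathrm{cr}(G)$ is attained by a simple drawing. We also use the crossing lemma [1]: if $m\ge4n$, then $\mathrm{cr}(G)\ge m^3/(64n^2)$.

Call $\tau>0$ a *threshold* for $\mathfrak B$ if every simple drawing of a non-planar graph with fewer than $\tau$ crossings is a $\mathfrak B$-drawing. The value $1$ is always a threshold. Graphs with $\mathrm{cr}(G)<\tau$ have ratio $1$ and can be ignored.

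**Observation 3.** *Let $\tau$ be a threshold for $\mathfrak B$.*

*(a) If $\mathrm{cr}_{\mathfrak B}(G)\le m^2$ for all $\mathfrak B$-graphs, then $\varrho_{\mathfrak B}(n)\le16n^2/\tau+16n$.*

*(b) If $\mathrm{cr}_{\mathfrak B}(G)\le km$ for all $\mathfrak B$-graphs, then $\varrho_{\mathfrak B}(n)\le3kn/\tau+k$.*

*Proof.* Let $c=\mathrm{cr}(G)\ge\tau$. For (a), either $m<4n$ and $m^2/c\le16n^2/\tau$, or the crossing lemma gives $m^2/c\le64n^2/m\le16n$. For (b), deleting one edge per crossing leaves a planar graph, so $m\le3n+c$. ∎

**1-jumping.** Following [4], a ratio is *1-jumping* if its lower bound remains valid with $\mathrm{cr}_{\mathfrak B(k+1)}(G)$ in the denominator. To prove this, it suffices to check that the drawing used to bound $\mathrm{cr}(G)$ is a $\mathfrak B(k+1)$-drawing.

## 3 Framework for Proving Lower Bounds Greedily

The *frame* is the $K_{3,3}$ with classes $\{v_1,v_2,v_3\}$ and $\{w_1,w_2,w_3\}$. We replace each edge $v_iw_j$ by a graph $S_{ij}$ with *poles* $v_i,w_j$ and otherwise new vertices, and write the result as a $3\times3$ matrix. Two entries are *independent* if they lie in different rows and different columns. Each entry is independent of four others, and it is vertex-disjoint from these.

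A *path of an entry* is a path in it that joins its poles. By Fact 2, if we choose one path of each entry, then two chosen paths of independent entries cross.

The *bundle* $[p,h]$ consists of $p$ internally disjoint paths with $h$ edges each. Thus $[1,1]$ is a single edge. Our main family, for $h\ge2$, is
$$G(p,h,r)=\begin{pmatrix}[p,h]&[1,1]&[4hr,2]\\ [r,2]&[p,h]&[4hr,2]\\ [4hr,2]&[4hr,2]&[4hr,2]\end{pmatrix}.$$
It has $\Theta(h(p+r))$ vertices. Its six entries other than $S_{11}$, $S_{22}$, and $S_{12}$ are its *walls*.

Adding isolated vertices changes no crossing number. So to obtain a bound for a given $n$, we take the largest member of the relevant family that fits and pad it.

**Standard drawings.** Put $v_1=(-1,1)$, $v_2=(-1,-1)$, $v_3=(3,2)$, and $w_3=(-3,2)$. Put $w_1,w_2$ at $(1,\pm1)$, in either order. The straight-line frame then has exactly one crossing, a right-angle crossing at the origin. In the *cheap* drawing, $v_1w_2$ crosses $v_2w_1$. In the *expensive* drawing, $v_1w_1$ crosses $v_2w_2$.

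To draw a bundle with $h\ge2$, give each path its own line, parallel and very close to the frame segment, and put its inner vertices on that line. The first inner vertex is one quarter of the way along. If $h\ge3$, the last is three quarters of the way along, and the others may be placed freely, in order, between these two. All unspecified choices are generic.

Only the two entries through the origin have crossings, and each path of one crosses each path of the other once. So the cheap drawing gives
$$\mathrm{cr}(G(p,h,r))\le r,\tag{1}$$
and the expensive drawing has $p^2$ crossings.

**Lower bounding $\mathrm{cr}_{\mathfrak B}$.**

**Lemma 4.** *Consider a drawing of $G(p,h,r)$ in which no edge crosses $r$ paths of a wall from which it is vertex-disjoint. Then every path of $S_{11}$ crosses every path of $S_{22}$. In particular, there are at least $p^2$ crossings.*

*Proof.* Choose any path $P$ of $S_{11}$, any path $Q$ of $S_{22}$, and the edge $S_{12}$. Among the $r$ paths of $S_{21}$, choose one that this edge does not cross.

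Now visit the other five walls in any order. At most four paths have already been chosen in entries independent of the current wall. They have at most $4h$ edges, so they cross at most $4h(r-1)$ of its $4hr$ paths. Choose a path that they do not cross.

At the end, $P,Q$ is the only pair of chosen paths of independent entries that can cross. By Fact 2, it does. ∎

For the two concepts defined by deletions we use a second family. Given a graph $S$ with two poles, let
$$H(S,q)=\begin{pmatrix}S&[1,1]&[q,2]\\ [1,1]&[q,2]&[q,2]\\ [q,2]&[q,2]&[q,2]\end{pmatrix}.$$
Its cheap drawing has one crossing besides those within $S$.

**Lemma 5.** *Suppose that $S$ has $p$ edge-disjoint paths between its poles. If every crossing in a drawing of $H(S,q)$ involves an edge of $S$, then the drawing has at least $pq$ crossings.*

*Proof.* Choose the $i$-th path of $S$, the two single edges, and the $j$-th path of each entry $[q,2]$. By Fact 2, the $i$-th path of $S$ crosses one of these $j$-th paths. Different pairs $(i,j)$ give different crossings. ∎

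## 4 Proving Crossing Ratios

Throughout, $\ell$ is a positive integer.

### 4.1 $k$-Planar, $k$-Vertex-Planar, IC-Planar, and NIC-Planar

The *vertices of a crossing* are the ends of its two edges. A drawing is *$k$-planar* if each edge has at most $k$ crossings. It is *$k$-vertex-planar* if each vertex belongs to at most $k$ crossings. It is *IC-planar* if any two crossings share no vertex, and *NIC-planar* if they share at most one. Put $k=1$ for the last two concepts. Then each of the four conditions follows from $k$-vertex-planarity and implies $k$-planarity.

**Theorem 6.** *For each of these concepts, $G=G(\ell k,2\ell+1,k+1)$ is a $\mathfrak B$-graph with $n\in\Theta(\ell^2k)$, $\mathrm{cr}_{\mathfrak B}(G)=\ell^2k^2$, and $\mathrm{cr}(G)\le k+1$.*

*Proof.* In the expensive drawing, each path of $S_{11}$ or $S_{22}$ has $\ell k$ crossings. Place its inner vertices so that each of its $\ell$ even-numbered edges receives $k$ of them. The crossed edges form a matching, so the drawing is $k$-vertex-planar. In any $k$-planar drawing, an edge crosses at most $k$ paths of a wall. Apply Lemma 4 and (1). ∎

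The cheap drawing has only $k+1$ crossings, so it is $(k+1)$-vertex-planar. Observation 3(b) applies with $\tau=k$.

**Corollary 7.** *All four ratios are in $\Theta(n)$, and the two parameterized ones are 1-jumping.*

The sharper IC bounds of [4] follow in the same way from their choice of walls. In $G(\ell,2\ell+1,2)$, replace each wall by a triangle through its poles, so that $n=4\ell^2+12$. In an IC-planar drawing, each triangle has a path between its poles that no outside edge crosses. Choosing these paths in the proof of Lemma 4 gives a ratio of at least $\ell^2/2=n/8-3/2$. Conversely, uncrossing makes an IC-planar drawing simple, and it then has at most $n/4$ crossings. Since $2$ is a threshold, the ratio is at most $n/8$.

### 4.2 $k$-Fan-Crossing-Free, NNIC-Planar, and Straight-Line RAC

For $k\ge2$, a simple drawing is *$k$-fan-crossing-free* if no edge crosses $k$ edges with a common end. A simple drawing is *NNIC-planar* if no two crossings share three vertices. In a *straight-line RAC* drawing, edges are segments that cross only at right angles. Drawings of the last two kinds are $2$-fan-crossing-free, and we put $k=2$ for them.

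**Theorem 8.** *For each of these concepts, $G=G(\ell k,3,2k-1)$ is a $\mathfrak B$-graph with $n\in\Theta(\ell k)$, $\mathrm{cr}_{\mathfrak B}(G)=\ell^2k^2$, and $\mathrm{cr}(G)\le2k-1$.*

*Proof.* In the expensive drawing, only the middle edges of $S_{11}$ and $S_{22}$ are crossed. They form a matching and cross at right angles, so all three conditions hold. Every edge of a wall is incident to one of its two poles. Hence, in any $k$-fan-crossing-free drawing, an edge crosses at most $2(k-1)$ paths of a wall. Apply Lemma 4 and (1). ∎

In the cheap drawing, move the inner vertices of $S_{21}$ onto the $y$-axis, with $k$ just above the origin and $k-1$ just below it. The edge $S_{12}$ then crosses $k$ edges at one pole and $k-1$ at the other, so the drawing is $(k+1)$-fan-crossing-free.

All three concepts require simple drawings. So Observation 3(a) applies, with $\tau=k$ for the first concept and $\tau=1$ for the others.

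**Corollary 9.** *The $k$-fan-crossing-free ratio is in $\Theta(n^2/k)$ and is 1-jumping. The NNIC and straight-line RAC ratios are in $\Theta(n^2)$.*

### 4.3 Fan-Planar and Variants

Four increasingly strict concepts constrain the edges that cross any given edge $e$.

- *Adjacency-crossing:* no two of them are independent.
- *Fan-crossing:* they have a common end.
- *Weakly fan-planar:* in addition, when directed away from this end, they always cross $e$ from the same side.
- *Strongly fan-planar:* in addition, together with $e$ they enclose neither end of $e$.

A straight-line fan-crossing drawing is strongly fan-planar. Indeed, segments from a common end reach $e$ from one side, and the triangles they form with $e$ contain neither end of $e$.

These concepts allow one edge to cross a whole bundle. To prevent this, we *reinforce* a wall by adding two vertices, each adjacent to all its inner vertices. The idea that crossings inside a gadget keep other edges out comes from the $K_7$ gadget of [3, 4]. The fan-planarity of $K_{4,N}$ is known from [8].

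**Lemma 10.** *In an adjacency-crossing drawing, let $s,t,u,u'$ and $z_1,\dots,z_9$ be the classes of a $K_{4,9}$. No edge that is vertex-disjoint from this $K_{4,9}$ crosses all nine paths $sz_it$.*

*Proof.* Suppose that $e$ does. Since $sz_i$ and $tz_j$ are independent for $i\ne j$, we may assume that $e$ crosses all edges $sz_i$. Every edge of the $K_{4,9}$ is independent of $e$, so none of them crosses an edge $sz_i$.

Apply Fact 2 to $s,t,u'$ and any three of the $z_i$. It shows that one of the three edges $tz_i$ crosses an edge $u'z_j$ with $j\ne i$. So all but at most two of the nine edges $tz_i$ have such a crossing. Say that $tz_i$ crosses $u'z_{f(i)}$, with $f(i)\neq i$, for $i=1,\dots,7$. Then $tz_i$ can cross $uz_j$ only if $j=f(i)$.

The graph with edges $\{i,f(i)\}$ has at most one cycle per component, so it is 3-colorable. Hence three of the indices $1,\dots,7$ are pairwise non-adjacent in it. Their vertices $z_i$ form with $s,t,u$ a $K_{3,3}$ in which no independent edges cross. This contradicts Fact 2. ∎

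**Theorem 11.** *Let $G$ be $G(\ell,2,9)$ with all walls reinforced. For each of the four concepts, $G$ is a $\mathfrak B$-graph with $n\in\Theta(\ell)$, $\mathrm{cr}_{\mathfrak B}(G)\ge\ell^2$, and $\mathrm{cr}(G)\in O(1)$.*

*Proof.* In a standard drawing, the inner vertices of a wall with poles $s,t$ lie on a line perpendicular to the segment $st$. Put the new vertices $u,u'$ on this segment, with $u$ on the same side of that line as $s$, and $u'$ on the same side as $t$. Within the reinforced wall, crossings then occur only between the stars at $s$ and $u$, and between the stars at $t$ and $u'$.

In the expensive drawing, all other crossings are between a star of $S_{11}$ and a star of $S_{22}$. So this straight-line drawing is fan-crossing, and hence strongly fan-planar. In the cheap drawing, only the $O(1)$ edges outside $S_{11}$ and $S_{22}$ can be crossed.

Finally, take any adjacency-crossing drawing of $G$. By Lemma 10, its subdrawing of $G(\ell,2,9)$ satisfies the hypothesis of Lemma 4. ∎

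In the simple and straight-line models, Observation 3(a) with $\tau=1$ gives the upper bound. It also applies to the two fan-planar concepts when non-simple drawings are allowed.

For weak fan-planarity we use, as does [4], the theorem of Klemz et al. [9, Theorem 1]: every weakly fan-planar drawing can be redrawn as a simple weakly fan-planar drawing without additional crossings.

In a strongly fan-planar drawing, no edge $f$ crosses an edge $e$ twice. Otherwise, take two such crossings that are consecutive along $f$. The arcs of $e$ and $f$ between them form a Jordan curve. Both crossings are from the same side, so the two remaining pieces of $e$ lie on different sides of this curve. Thus an end of $e$ is enclosed, which is forbidden.

**Corollary 12.** *All four ratios are in $\Theta(n^2)$, with the exception stated in Theorem 1.*

### 4.4 $k$-Edge-Crossing

A *$k$-edge-crossing* drawing, $k\ge2$, has at most $k$ crossed edges.

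**Theorem 13.** *The graph $G=G(\lfloor k/2\rfloor,3,k)$ is $k$-edge-crossing, with $n\in\Theta(k)$, $\mathrm{cr}_{\mathfrak B}(G)=\lfloor k/2\rfloor^2$, and $\mathrm{cr}(G)\le k$.*

*Proof.* The expensive drawing has $2\lfloor k/2\rfloor$ crossed edges. In any $k$-edge-crossing drawing, an edge crosses at most $k-1$ others. Apply Lemma 4 and (1). ∎

The cheap drawing has $k+1$ crossed edges. Uncrossing turns any $k$-edge-crossing drawing into a simple one, which has at most $\binom k2$ crossings. Since $k/2$ is a threshold, the ratio is at most $k$.

**Corollary 14.** *The $k$-edge-crossing ratio is in $\Theta(k)$ and is 1-jumping.*

### 4.5 $k$-Gap-Planar

A drawing is *$k$-gap-planar* if each crossing can be charged to one of its two edges so that no edge is charged more than $k$ times. A single edge may now have many crossings, so the greedy choice will always take a path with few of them.

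**Theorem 15.** *Let $G$ have $S_{11}=[\ell k,31]$, and let its other eight entries, the walls, be $[29k,2]$. Then $G$ is $k$-gap-planar, with $n\in\Theta(\ell k)$, $\mathrm{cr}_{\mathfrak B}(G)\ge\ell k^2$, and $\mathrm{cr}(G)\le(29k)^2$.*

*Proof.* The cheap drawing has $(29k)^2$ crossings. In the expensive drawing, give each of the $29$ middle edges of each path of $S_{11}$ exactly $k$ crossings, and charge them to that edge.

Now take any $k$-gap-planar drawing. It suffices to show that each path $P$ of $S_{11}$ crosses at least $k$ wall paths. Suppose that $P$ crosses fewer, and form a pool of all wall paths that it does not cross.

Any $N$ wall paths have $2N$ edges, and so at most $2kN$ crossings among themselves. Hence some path in the pool crosses at most $4k$ others in the pool. Choose it, remove from the pool its whole wall and all paths it crosses, and repeat.

During the first seven rounds, a wall that has not yet been used loses fewer than $k+7\cdot4k=29k$ paths, counting those crossed by $P$. So we obtain a path of each of the eight walls. These paths and $P$ are pairwise non-crossing, contradicting Fact 2. ∎

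For the upper bound, we show that $k^2/2$ is a threshold. Given a simple drawing, repeatedly delete an edge with at most $k$ remaining crossings, and charge these to it. If this gets stuck, more than $k$ edges remain, each with more than $k$ crossings. The drawing then has more than $k^2/2$ crossings. So Observation 3(b) bounds the ratio by $6n/k+k$.

**Corollary 16.** *The $k$-gap-planar ratio is in $\Omega(n/k)$, and in $\Theta(n/k)$ for $n\ge k^2$.*

### 4.6 $k$-Apex-Planar and Skewness-$k$

A drawing is *$k$-apex-planar* if deleting at most $k$ vertices removes all crossings. It has *skewness $k$* if deleting at most $k$ edges does. As in [4], we use copies of $K_5$ to dictate where the deletions take place.

**Theorem 17.** *There is a $k$-apex-planar graph $G$ with $n\in\Theta(\ell k)$, $\mathrm{cr}_{\mathfrak B}(G)\ge\ell^2k^2$, and $\mathrm{cr}(G)\le k+2$.*

*Proof.* Let $S$ consist of two bundles $[\ell k,2]$ in series, meeting in a vertex $z$. To $H(S,\ell k)$ add two copies of $K_5$, each on $z$ and four new vertices. Add $k-1$ further copies as separate components.

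Draw each $K_5$ small and straight-line with one crossing. At least two vertices of this crossing lie on the convex hull of the copy. So, after an affine map, we can attach the first two copies on opposite sides of $S$, with $z$ a vertex of both crossings. The cheap drawing then has $k+2$ crossings. In the expensive drawing, place $z$ so that $S_{22}$ crosses only edges at $z$. Deleting $z$ and one vertex of each separate $K_5$ removes all crossings.

In any $k$-apex-planar drawing, the deleted vertices meet all $k+1$ copies of $K_5$. The separate copies use up $k-1$ of them, so the last one is $z$. Hence every crossing within $H(S,\ell k)$ involves an edge of $S$, and Lemma 5 applies with $p=q=\ell k$. ∎

The gadget in the next proof is taken from [4].

**Theorem 18.** *For $\ell\ge2$, there is a skewness-$k$ graph $G$ with $n\in\Theta(\ell k)$, $\mathrm{cr}_{\mathfrak B}(G)\ge\ell k^2$, and $\mathrm{cr}(G)\in O(k)$.*

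*Proof.* Start with the bundle $[k,2]$, with paths $sz_it$. Replace each edge $sz_i$ by a triangle of new vertices, all adjacent to both $s$ and $z_i$. This gives a $K_5$ minus the edge $sz_i$. Together with the edge $z_it$, it forms the $i$-th *branch* of $S$. Let $G=H(S,\ell k)$.

Draw each triangle very small around $z_i$, with one corner on the segment $sz_i$. Then all crossings within $S$ lie on the edges $z_it$, and each of these edges has $O(1)$ of them. So the cheap drawing has $O(k)$ crossings. In the expensive drawing, $S_{22}$ crosses only the $k$ edges $z_it$, so deleting them removes all crossings.

Now take any skewness-$k$ drawing. Since $\ell k>k$, some $s$–$t$ path through $S_{13}$, $S_{33}$, and $S_{31}$ survives the deletions. It forms a subdivision of $K_5$ with each branch. So each of the $k$ edge-disjoint branches loses an edge, and all deleted edges lie in $S$. Lemma 5 applies with $p=k$ and $q=\ell k$. ∎

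In both cheap drawings, one further deletion removes the crossing of $S_{12}$ and $S_{21}$. This gives 1-jumping.

For the upper bounds, draw the planar graph left by the deletions with straight lines and no crossings, using Fáry's theorem [7]. Reinsert the deleted part with straight lines in general position. The result is a simple $\mathfrak B$-drawing. It has at most $m^2$ crossings in the apex case and at most $km$ in the skewness case. Observation 3 applies with $\tau=k$.

**Corollary 19.** *The $k$-apex-planar ratio is in $\Theta(n^2/k)$, and the skewness-$k$ ratio is in $\Theta(n)$. Both are 1-jumping.*

### 4.7 Rectilinear Crossing Ratios

Every cheap and expensive drawing above is straight-line, while the lower bounds on $\mathrm{cr}_{\mathfrak B}$ hold for all $\mathfrak B$-drawings. So the lower bounds on the ratios hold in all three models.

The upper bounds use redrawing only to pass to a simple drawing, which is unnecessary in the simple and straight-line models. Observation 3 holds verbatim in each model. This completes the proof of Theorem 1. In particular, we obtain the case not covered by [4].

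**Corollary 20.** *The rectilinear crossing ratio of each of the four fan-planar variants is in $\Theta(n^2)$.*

## 5 Conclusion

For twelve concepts, the tight lower bound follows from a bound on the number of wall paths that one edge can cross. Gap-planarity needs the same greedy selection in a different order. For the two deletion concepts, it suffices to locate the deletions.

Two points left open in [4] remain open here: whether the $k$-gap-planar ratio is 1-jumping, and whether the quadratic upper bound extends to non-simple adjacency-crossing and fan-crossing drawings.
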